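\documentclass[prb,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\va}{\mathsf a}
\newcommand{\vb}{\mathsf b}
\begin{document}

\title{An Exact, Hermitian and Cubic Fermi-Bose Correspondence
at Finite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Setlur expressed the number-conserving product of two Fermi fields at finite
temperature as a quadratic polynomial in zero-temperature sea-displacement
bosons, fitted to the four-point and six-point functions. We show that no
quadratic polynomial can also give the eight-point function, and that one
more degree is enough for all correlation functions. Our formula is explicit,
cubic and Hermitian, and it obeys every commutation rule on an invariant
subspace that contains the boson vacuum. It thus combines the finite form of
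the Dyson mapping with the Hermiticity of the Holstein-Primakoff mapping.
Each boson carries one extra integer label. Cutting this label off costs a
factorially small error that does not depend on the number $M$ of fermion
modes. We also give an exact Hermitian formula of degree five in $M^2+M$
bosons, and prove that a covariant mapping of this kind with only the usual
$M^2$ bosons has degree at least $M+1$. Interacting Fermi systems and the
ideal Bose gas are included.
\end{abstract}
\maketitle

\section{Introduction}

Setlur \cite{Setlur} proposed to bosonize a Fermi gas at finite temperature
by leaving the sea-displacement bosons in their vacuum and placing the
temperature in the coefficients. His formula is Hermitian and quadratic. It
gives the four-point and six-point functions at nonzero momentum transfer,
and the RPA dielectric function. Its commutation rules are correct only
through terms linear in the bosons; see also
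Refs.~\cite{SetlurChang,Cune}. We ask whether a Hermitian polynomial of low
degree can give everything exactly.

Exact correspondences are known from boson expansion theory \cite{Klein},
and they fall into two classes. The Dyson mapping \cite{Dyson,Janssen} is
cubic, but it does not send adjoints to adjoints. The Holstein-Primakoff and
Marumori mappings \cite{HP,Marumori} are Hermitian, but they contain operator
square roots. Boson expansions were taken to finite temperature by doubling
the degrees of freedom \cite{Hatsuda,Walet,Aouissat}. The coadjoint orbit
method \cite{Delacretaz} likewise gives an infinite series for the product of
two fields.

Two results come closest to ours. Johnson and Ginocchio \cite{Johnson} found
finite Hermitian images of operators that conserve the number of pairs. At
finite temperature, however, the product of two fields creates and destroys
thermal pairs, so it is not of that type. Vogl {\it et al.}\ \cite{Vogl}
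replaced the Holstein-Primakoff square root for a spin $S$ by a polynomial
that is exact on the physical subspace. Its degree is $4S+1$, so it grows
with the size of the system.

We use the same standard of exactness as Ref.~\cite{Vogl}, and obtain degree
three for any number of modes. To our knowledge this is the first Hermitian
mapping of bounded degree in which each boson represents a single
particle-hole pair and the Fermi state is the boson vacuum. The doubling and
the Dyson identity used below are standard. The new ingredients are an extra
label on the bosons, the cubic terms that act on it, and the weights that
make the correspondence close.

\section{The Fermion Product in Terms of Sea Displacements}

Let the indices $p,h$ run over $M$ one-particle modes, with $M$ finite. Put
\[
H_0=\sum_p\xi_pc_p^\dagger c_p,\qquad \xi_p=\epsilon_p-\mu,\qquad
f_p=\frac1{e^{\beta\xi_p}-\eta}.
\]
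In this section $\eta=-1$. We display $\eta$ so that the formulas can be
reused for bosons. The letter $x$ stands for a pair of modes. The
sea-displacement $a_{\bf k}({\bf q})$ of Ref.~\cite{Setlur} belongs to the
pair $(p,h)=({\bf k}+{\bf q}/2,{\bf k}-{\bf q}/2)$. As there, a correlation
function of $s$ products is called a $2s$-point function.

We first show that adjusting the coefficients of a quadratic formula cannot
succeed.

\begin{proposition}\label{nogo}
Let $p\ne h$. Let $Y$ be a polynomial of degree at most two in any family of
bosons, with square-summable creation terms. If $Y$ stands for
$c_p^\dagger c_h$ and $Y^\dagger$ for its adjoint, then the vacuum
expectations of $Y$, $Y^\dagger Y$ and $Y^\dagger Y^\dagger YY$ cannot all
have their thermal values.
\end{proposition}

\begin{proof}
These values are $0$, $f_h(1-f_p)>0$ and $0$. The last gives
$Y^2|0\rangle=0$. Let $Y_2$ and $Y_1$ be the parts of $Y$ that raise the
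boson number by two and by one. Both contain only creation operators. The
four-boson part of $Y^2|0\rangle$ is $Y_2^2|0\rangle$, so $Y_2=0$. The
two-boson part is then $Y_1^2|0\rangle$, so $Y_1=0$. Hence
$Y|0\rangle=\langle0|Y|0\rangle\,|0\rangle=0$, which contradicts the second
value.
\end{proof}

To find the remedy we use the usual doubling \cite{ArakiWyss,TFD}. Let
$\alpha_p,\gamma_p$ be canonical operators with the statistics of $c_p$ and
with vacuum $\Omega$, and set
$c_p=\sqrt{1+\eta f_p}\,\alpha_p+\sqrt{f_p}\,\gamma_p^\dagger$.
These operators are canonical. By Wick's theorem their expectations in
$\Omega$ are the thermal ones. With
$C^\dagger_{ph}=\alpha_p^\dagger\gamma_h^\dagger$,
\begin{equation}\label{double}
c_p^\dagger c_h=f_p\delta_{ph}+\Lambda_{hp}C^\dagger_{ph}+\Lambda_{ph}C_{hp}
+T^{(1)}_{ph}\alpha_p^\dagger\alpha_h
+\eta T^{(2)}_{ph}\gamma_h^\dagger\gamma_p ,
\end{equation}
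where
\[
\Lambda_{ph}=\sqrt{f_p(1+\eta f_h)},\qquad
T^{(1)}_{ph}=\sqrt{(1+\eta f_p)(1+\eta f_h)},\qquad
T^{(2)}_{ph}=\sqrt{f_pf_h}.
\]
These are Setlur's coefficients. Let ${\cal F}$ be the linear span of the
vectors $C^\dagger_{x_1}\cdots C^\dagger_{x_N}\Omega$. We call $N$ the level.

On the boson side we take several families $z_{ph}$ of canonical
oscillators, each labelled by a pair. Summing over the families, put
\[
P_{ph}=\sum_{z,r}z^\dagger_{pr}z_{hr},\qquad
Q_{hp}=\sum_{z,r}z^\dagger_{rh}z_{rp},\qquad
L=\sum_{z,p,h}(\xi_p-\xi_h)z^\dagger_{ph}z_{ph}.
\]
For a parabolic band, $\xi_p-\xi_h={\bf k}\cdot{\bf q}/m$. The correspondence
has the form
\begin{equation}\label{X}
X_{ph}=f_p\delta_{ph}+\Lambda_{hp}A^\dagger_{ph}+\Lambda_{ph}A_{hp}
+T^{(1)}_{ph}P_{ph}+\eta T^{(2)}_{ph}Q_{hp}.
\end{equation}
Here $A_{ph}$ is the true adjoint of $A^\dagger_{ph}$, so that
$X_{ph}^\dagger=X_{hp}$. We call $A$ a \emph{pair image} if it is covariant,
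\begin{equation}\label{cov}
[P_{ph},A^\dagger_{p'h'}]=\delta_{hp'}A^\dagger_{ph'},\qquad
[Q_{hp},A^\dagger_{p'h'}]=\delta_{ph'}A^\dagger_{p'h},
\end{equation}
and if some linear map $U$ from ${\cal F}$ into the boson Fock space obeys
\begin{equation}\label{int}
U\Omega=|0\rangle,\qquad A_x^\dagger U=UC_x^\dagger,\qquad A_xU=UC_x .
\end{equation}

Our pair image uses oscillators $a_x(n)$ with $n\ge0$ and $b_x(j)$ with
$j\ge1$. We call $n$ and $j$ lengths. Define the weights
\begin{equation}\label{w}
w_0=1,\qquad
w_n=\int_0^1(1-\lambda+\lambda\ln\lambda)\,
\frac{e^{-\lambda}\lambda^{n-1}}{(n-1)!}\,d\lambda\quad(n\ge1),
\qquad u_n=\sqrt{w_n},
\end{equation}
and the one-body operators
\[
N_a=\sum_{n,x}a_x^\dagger(n)a_x(n),\qquad
R=\sum_{n,x}n\frac{u_{n+1}}{u_n}a_x^\dagger(n+1)a_x(n),\qquad
S=\sum_{j,x}j\,b_x^\dagger(j)b_x(j+1).
\]
Then set $A_{ph}^\dagger=E_0^\dagger+E_1^\dagger+E_2^\dagger+E_3^\dagger$,
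where
\begin{equation}\label{A}
\begin{aligned}
E_0^\dagger&=a^\dagger_{ph}(0)\,(1-N_a),\\
E_1^\dagger&=\sum_{n\ge0,\,j\ge1}\frac{u_{n+j}}{u_n}\sum_{p',h'}
\Big[\,b^\dagger_{ph}(j)a^\dagger_{p'h'}(n+j)
+\eta\,a^\dagger_{ph'}(n+j)b^\dagger_{p'h}(j)\\
&\qquad\qquad+\eta\,b^\dagger_{ph'}(j)a^\dagger_{p'h}(n+j)
+\frac{j}{n+j}\,a^\dagger_{ph}(n+j)b^\dagger_{p'h'}(j)\Big]a_{p'h'}(n),\\
E_2^\dagger&=\eta\sum_{j,l\ge1}\sum_{p',h'}
b^\dagger_{ph'}(j)b^\dagger_{p'h}(l)\,b_{p'h'}(j+l),\\
E_3^\dagger&=b^\dagger_{ph}(1)\,(R-S).
\end{aligned}
\end{equation}
The coefficients in Eq.~(\ref{A}) depend neither on $M$ nor on the
temperature.

\begin{theorem}\label{main}
Equation (\ref{A}) is a pair image. Consequently the cubic polynomials
$X_{ph}$ have the following properties.

(a) With $X_{ph}(t)=e^{iLt}X_{ph}e^{-iLt}$, for every $s$ and all modes and
times,
\begin{equation}\label{corr}
\langle0|X_{p_1h_1}(t_1)\cdots X_{p_sh_s}(t_s)|0\rangle
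=\big\langle(c^\dagger_{p_1}c_{h_1})(t_1)\cdots
(c^\dagger_{p_s}c_{h_s})(t_s)\big\rangle_\beta .
\end{equation}

(b) The physical subspace $U{\cal F}$ contains $|0\rangle$ and is invariant
under $L$ and all $X_{ph}$. On it the $X_{ph}$ obey every polynomial identity
obeyed by the $c_p^\dagger c_h$. In particular,
\[
[X_{ph},X_{p'h'}]=\delta_{hp'}X_{ph'}-\delta_{ph'}X_{p'h},\qquad
X_{pp}^2=X_{pp}.
\]
\end{theorem}

By Proposition~\ref{nogo}, degree three is the least possible for $M\ge2$.
The proof of Theorem~\ref{main} is in the Appendix. It allows any
$f_p\in[0,1]$, so zero temperature needs no separate formula.

If the cubic terms are dropped and only the $a_x(0)$ are kept,
Eq.~(\ref{X}) becomes Setlur's formula for ${\bf q}\ne0$. The only
differences are that his prefactor $\sqrt{N/\langle N\rangle}$ is set to one
and that we retain the oscillators with ${\bf q}=0$. These carry the thermal
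fluctuations of the occupation numbers.

The purpose of the lengths is as follows. The Dyson mapping sends a state of
level $N$ to a determinant with $N!$ terms. Normalizing it produces the
factor $(N+1)^{-1/2}$, which is not a polynomial. We instead spread the state
over all ways of sharing a total length among the bosons. The weights $w_n$
then cancel the factorial at every level at once.

Theorem~\ref{main} uses infinitely many oscillators, but few of them matter.

\begin{theorem}\label{trunc}
Let $K\ge1$. Delete from Eqs.~(\ref{X}) and (\ref{A}) every term containing
an oscillator of length greater than $K$. This leaves a Hermitian cubic
formula in $(2K+1)M^2$ bosons. For this formula the two sides of
Eq.~(\ref{corr}) differ by at most
\[
\frac{[\,20K^3(s+1)^3\,]^s}{\sqrt{K!}},
\]
whatever $M$, the temperature and the times may be. In particular, the error
is at most $\varepsilon\in(0,1)$ when $K\ge21s+\ln(1/\varepsilon)$.
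\end{theorem}

Exactness with finitely many bosons is possible at a slightly higher degree.
Take a single family $z_{ph}$ and $M$ further oscillators
$\tau_1,\dots,\tau_M$, which do not enter $P$, $Q$ or $L$. They record the
level, in the manner of Feynman's clock \cite{Feynman}.

\begin{theorem}\label{five}
(a) The following polynomial of degree five in $M^2+M$ bosons is a pair
image, so the conclusions of Theorem~\ref{main} hold for it:
\begin{equation}\label{clock}
A^\dagger_{ph}=\tau_1^\dagger z^\dagger_{ph}
\Big(1-\sum_N\tau_N^\dagger\tau_N\Big)
+\sum_{N=1}^{M-1}\frac{\tau^\dagger_{N+1}\tau_N}{\sqrt{N+1}}
\Big(z^\dagger_{ph}-\sum_{p',h'}z^\dagger_{ph'}z^\dagger_{p'h}z_{p'h'}\Big).
\end{equation}
(b) Let $M\ge2$. A pair image that is a polynomial in the $M^2$ oscillators
$z_{ph}$ alone has degree at least $M+1$.
\end{theorem}

Thus the growth of the degree is unavoidable with the traditional set of
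bosons, and $M$ extra oscillators remove it.

Two limitations should be stated. First, the commutation rules are proved on
the physical subspace, and not on the whole Fock space. Second, we do not
know whether an exact cubic formula exists with a number of oscillators
polynomial in $M$. An exponential number trivially suffices, since one can
assign an oscillator to each many-body state and use the terms
$z^\dagger(1-\sum z^\dagger z)$.

\subsection{Interactions and the RPA at Finite Temperature}

The bosons can be left in their vacuum even when the fermions interact. Let
$H=H_0+W$, where $W$ is a Hermitian polynomial in the $c_p^\dagger c_h$. Let
$W(X)$ be the same polynomial in the $X_{ph}$ of Theorem~\ref{main} or
Theorem~\ref{five}(a). Let ${\cal H}$ be the restriction of $L+W(X)$ to the
finite-dimensional space $U{\cal F}$, where it is Hermitian.

\begin{corollary}\label{inter}
We have ${\rm tr}\,e^{-\beta H}/{\rm tr}\,e^{-\beta H_0}
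=\langle0|e^{-\beta{\cal H}}|0\rangle$. Moreover, with
$X_x^{\cal H}(t)=e^{i{\cal H}t}X_xe^{-i{\cal H}t}$, the equilibrium
correlation functions of $H$ are
\[
\big\langle(c^\dagger_{p_1}c_{h_1})(t_1)\cdots
(c^\dagger_{p_s}c_{h_s})(t_s)\big\rangle_{\beta,H}
=\frac{\langle0|e^{-\beta{\cal H}/2}X^{\cal H}_{p_1h_1}(t_1)\cdots
X^{\cal H}_{p_sh_s}(t_s)\,e^{-\beta{\cal H}/2}|0\rangle}
{\langle0|e^{-\beta{\cal H}}|0\rangle}.
\]
\end{corollary}

For a density-density interaction, the case $s=2$ gives the exact dielectric
function. Suppose instead that only the linear terms of Eqs.~(\ref{X}) and
(\ref{A}) are kept in the density. Then all oscillators except the $a_x(0)$
decouple, and $L+W(X)$ becomes the quadratic Hamiltonian from which
Ref.~\cite{Setlur} derives the RPA. The corollary identifies exactly what
that calculation leaves out. It does not assert that the omitted terms are
small.

\section{The Bose Product}

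Now let the $c_p$ be Bose fields with all $\xi_p>0$, and put $\eta=+1$.
Equations (\ref{X}) and (\ref{A}) apply with the same weights.
Theorem~\ref{main} remains true, except that $X_{pp}^2=X_{pp}$ is of course
no longer among the identities. The proof in the Appendix covers both signs.

Setlur's Bose formula consists of a constant, linear terms, and quadratic
terms that conserve the number of oscillator quanta. For $M\ge4$ no Hermitian
formula of that shape is correct through the eight-point function. Indeed,
the two-point and four-point functions force the $X_{ph}|0\rangle$ with
$p\ne h$ to be nonzero, mutually orthogonal one-boson states. For distinct
$p,p',h,h'$, put $Y=X_{ph}X_{p'h'}-X_{ph'}X_{p'h}$. Then $Y|0\rangle$ has a
nonzero two-boson part, so $\langle0|Y^\dagger Y|0\rangle>0$. But $Y$ stands
for the zero operator.

Unlike Proposition~\ref{nogo}, this statement depends on the shape of the
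formula. If pair creation terms are allowed, Eq.~(\ref{double}) is itself an
exact quadratic formula for the Bose gas \cite{ArakiWoods}.

\section{Appendix}

\subsection{From a pair image to the correlation functions}

Let $A$ be a pair image, and put
$\hat L=\sum_p\xi_p(\alpha_p^\dagger\alpha_p-\gamma_p^\dagger\gamma_p)$.

\begin{lemma}\label{red}
The map $U$ is an isometry, $X_{ph}U=Uc_p^\dagger c_h$, and $LU=U\hat L$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{int}),
$\langle UC_x^\dagger\psi,U\phi\rangle=\langle U\psi,UC_x\phi\rangle$.
Also $A_x|0\rangle=0$, so
$\langle U\Omega,U\phi\rangle=\langle\Omega,\phi\rangle$.
Induction on the level shows that $U$ is an isometry.

The operators $\alpha_p^\dagger\alpha_h$ and $\gamma_h^\dagger\gamma_p$
annihilate $\Omega$, and their commutators with $C^\dagger$ have the form
(\ref{cov}). Hence $P_{ph}U=U\alpha_p^\dagger\alpha_h$ and
$Q_{hp}U=U\gamma_h^\dagger\gamma_p$, again by induction on the level. Now
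compare Eqs.~(\ref{double}) and (\ref{X}), and use
$L=\sum_p\xi_p(P_{pp}-Q_{pp})$.
\end{proof}

Since $[\hat L,c_p]=-\xi_pc_p$, the operator $\hat L$ generates the free time
evolution. Parts (a) and (b) of Theorem~\ref{main} therefore follow from the
lemma. Equation (\ref{cov}) holds for Eqs.~(\ref{A}) and (\ref{clock})
because every summed mode index is contracted, row with row and column with
column. It remains to construct $U$.

\subsection{The weights}

\begin{lemma}\label{weights}
For $n\ge0$ and $j\ge1$ we have $0<w_{n+j}\le w_n/j!$, and
\begin{equation}\label{star}
\sum_{m>n}\Big(4-\frac nm\Big)w_m+n\,w_{n+1}=w_n .
\end{equation}
\end{lemma}

\begin{proof}
The function $1-\lambda+\lambda\ln\lambda=-\int_\lambda^1\ln y\,dy$ lies
strictly between $0$ and $1$ on $(0,1)$. Hence $0<w_j\le1/j!$. Since
$\lambda\le1$, we also have $w_{n+1}\le w_n/n$ for $n\ge1$. These facts give
the inequality.

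For $r\ge1$, summing under the integral gives
\[
\nu_r:=\sum_{n\ge1}\binom{n-1}{r-1}w_n
=\frac1{(r-1)!}\Big(\frac1r-\frac1{r+1}-\frac1{(r+1)^2}\Big)
=\frac1{r!\,(r+1)^2}.
\]
For $n=0$, Eq.~(\ref{star}) reads $4\nu_1=1$, which is true. For $n\ge1$,
call its left side $y_n$. We use
\[
\sum_{n=1}^{m-1}\binom{n-1}{r-1}=\binom{m-1}{r},\qquad
\sum_{n=1}^{m-1}\frac nm\binom{n-1}{r-1}=\frac r{r+1}\binom{m-1}{r},\qquad
n\binom{n-1}{r-1}=r\binom nr .
\]
They give
\[
\sum_{n\ge1}\binom{n-1}{r-1}y_n=\Big(4-\frac r{r+1}+r\Big)\nu_{r+1}
=\frac{(r+2)^2}{r+1}\,\nu_{r+1}=\nu_r .
\]
So the entire functions $\sum_{n\ge1}y_n\zeta^{n-1}$ and
$\sum_{n\ge1}w_n\zeta^{n-1}$ have the same Taylor coefficients at $\zeta=1$.
Therefore $y_n=w_n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{The Dyson polynomials.} Let $Z$ be an $M\times M$ matrix of commuting
variables, and write $\partial_x=\partial/\partial Z_x$. For
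$\psi\in{\cal F}$ define
\[
D_\psi(Z)=\Big\langle\Omega,\exp\Big(\sum_xZ_xC_x\Big)\psi\Big\rangle .
\]
For $\psi=C^\dagger_{p_1h_1}\cdots C^\dagger_{p_Nh_N}\Omega$, Wick's theorem
gives $D_\psi=\sum_\sigma\eta^\sigma\prod_iZ_{p_ih_{\sigma(i)}}$, a
determinant or a permanent. We have
\begin{align}
D_{C_x\psi}&=\partial_xD_\psi,\label{d1}\\
\partial_{ph'}\partial_{p'h}D_\psi
&=\eta\,\partial_{ph}\partial_{p'h'}D_\psi,\label{d2}\\
D_{C^\dagger_{ph}\psi}&=Z_{ph}D_\psi
+\eta\sum_{p',h'}Z_{ph'}Z_{p'h}\,\partial_{p'h'}D_\psi.\label{d3}
\end{align}
The first identity holds because the $C_x$ commute. The second follows from
$C_{ph'}C_{p'h}=\eta C_{ph}C_{p'h'}$. For the third, sort the permutations by
whether the new row $p$ is matched with the new column $h$. Equations
(\ref{d1}) and (\ref{d3}) are the Dyson mapping \cite{Janssen}.

\emph{The map $U$.} Represent $a_x^\dagger(n)$ and $b_x^\dagger(j)$ as
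multiplication by variables $\va_x(n)$ and $\vb_x(j)$. The annihilation
operators become derivatives, and the vacuum is $1$. For a polynomial $F(Z)$,
let $F^{(n)}$ be the coefficient of $\zeta^n$ in
$F\big(\sum_{j\ge1}\vb(j)\zeta^j\big)$, with $F^{(n)}=0$ for $n<0$. Thus
$F^{(0)}=F(0)$, and
\begin{align}
b_x(j)F^{(n)}&=(\partial_xF)^{(n-j)},\label{r1}\\
\sum_j\vb_x(j)F^{(n-j)}&=(Z_xF)^{(n)},\label{r2}\\
\sum_{j,x}j\,\vb_x(j)(\partial_xF)^{(n-j)}&=nF^{(n)}.\label{r3}
\end{align}
The last line is the chain rule for $\zeta\,d/d\zeta$. Writing $D=D_\psi$, we
define
\begin{equation}\label{U}
U\psi=D(0)+\sum_{n\ge0}u_n\sum_x\va_x(n)\,(\partial_xD)^{(n)} .
\end{equation}
Clearly $U\Omega=1$, and $a_x(n)U\psi=u_n(\partial_xD)^{(n)}$.

\emph{Convergence.} Let $\psi$ have level $N\ge1$, and put
$\psi(x_1,\dots,x_N)=\langle\Omega,C_{x_1}\cdots C_{x_N}\psi\rangle$. Then
$\sum|\psi(x_1,\dots,x_N)|^2=(N!)^2\|\psi\|^2$. The $n$th term of
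Eq.~(\ref{U}) is
\[
(U\psi)_n=\frac{u_n}{(N-1)!}\sum_{j_2+\dots+j_N=n}\ \sum_{x_1,\dots,x_N}
\psi(x_1,\dots,x_N)\,\va_{x_1}(n)\vb_{x_2}(j_2)\cdots\vb_{x_N}(j_N).
\]
Each inner sum has norm at most $\sqrt{N!}\,N!\,\|\psi\|$, and
$N\sqrt{N!}\le N^N$. Hence
\begin{equation}\label{size}
\|(U\psi)_n\|\le u_n\,N^N\kappa_{N,n}\|\psi\|,
\end{equation}
where $\kappa_{N,n}$ counts the tuples $(j_2,\dots,j_N)$ of positive integers
with sum $n$.

Let ${\cal D}$ consist of the vectors with bounded boson number whose
component of total length $\ell$ decreases faster than every power of $\ell$.
Since $u_n\le1/\sqrt{n!}$, we have $U{\cal F}\subset{\cal D}$. At fixed boson
number and total length $\ell$, the operators $E_0^\dagger,E_2^\dagger,R,S$
have norms bounded by a polynomial in $\ell$, and they change $\ell$ by at
most one. The $j$th part of $E_1^\dagger$ changes $\ell$ by $2j$. Its norm is
at most a polynomial in $\ell$ times $1/\sqrt{j!}$, by Lemma~\ref{weights}.
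So $A_x^\dagger$ and $A_x$ preserve ${\cal D}$ and are mutually adjoint on
it. All the sums below converge in norm.

\emph{Creation.} Fix $m$, write $\va=\va(m)$, and put
$\partial_\va=\sum_x\va_x\partial_x$. Differentiating Eq.~(\ref{d3}) gives
\begin{equation}\label{four}
\begin{aligned}
\partial_\va D_{C_{ph}^\dagger\psi}
={}&\va_{ph}D+Z_{ph}\partial_\va D
+\eta\sum_{p',h'}\big(\va_{ph'}Z_{p'h}+Z_{ph'}\va_{p'h}\big)
\partial_{p'h'}D\\
&+\eta\sum_{p',h'}Z_{ph'}Z_{p'h}\,\partial_{p'h'}\partial_\va D .
\end{aligned}
\end{equation}
The vector $UC^\dagger_{ph}\psi$ is obtained by taking the coefficient
$(\cdot)^{(m)}$ of Eq.~(\ref{four}), multiplying by $u_m$, and summing over
$m$. We match its terms with those of $A^\dagger_{ph}U\psi$, putting $m=n+j$
in $E_1^\dagger$.
\begin{itemize}
\item By Eq.~(\ref{r2}), the first three terms of $E_1^\dagger$ give the term
$Z_{ph}\partial_\va D$ and the first sum in Eq.~(\ref{four}).
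\item By Eq.~(\ref{r3}), the fourth term of $E_1^\dagger$ gives
$\sum_{m\ge1}u_m\va_{ph}(m)D^{(m)}$. The missing term $m=0$ is
$E_0^\dagger U\psi=\va_{ph}(0)D(0)$. Together they give the term $\va_{ph}D$.
\item By Eqs.~(\ref{r1}) and (\ref{r2}), $E_2^\dagger$ gives the last sum in
Eq.~(\ref{four}).
\item By Eqs.~(\ref{r1}) and (\ref{r3}), $SF^{(m)}=(m-1)F^{(m-1)}$. Therefore
\[
SU\psi=\sum_{n\ge0}n\,u_{n+1}\sum_x\va_x(n+1)(\partial_xD)^{(n)}=RU\psi ,
\]
and $E_3^\dagger U\psi=0$.
\end{itemize}
This proves $A^\dagger_{ph}U=UC^\dagger_{ph}$.

\emph{Annihilation.} Put $D'=\partial_{ph}D=D_{C_{ph}\psi}$ and
$G_n=\sum_x\va_x(n)(\partial_xD')^{(n)}$. Then
$UC_{ph}\psi=D'(0)+\sum_nu_nG_n$. First,
\[
E_0U\psi=(1-N_a)\,a_{ph}(0)U\psi=D'(0).
\]
Next, by Eqs.~(\ref{r1}) and (\ref{d2}), each of the four terms of $E_1$
produces a multiple of $G_n$. With $m=n+j$,
\[
E_1U\psi=\sum_n\frac1{u_n}\sum_{m>n}w_m\Big(1+1+1+\frac{m-n}m\Big)G_n .
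\]
Now let $F$ be any of the polynomials $\partial_xD$, all of which obey
Eq.~(\ref{d2}). A length $i$ can be written as $j+l$ in $i-1$ ways, so
\[
E_2F^{(n)}=\sum_{i,y}(i-1)\,\vb_y(i)\,(\partial_y\partial_{ph}F)^{(n-i)}
=S^\dagger b_{ph}(1)F^{(n)} ,
\]
where $y$ runs over pairs. Since $E_3=(R^\dagger-S^\dagger)b_{ph}(1)$, the
terms in $S^\dagger$ cancel, and
\[
(E_2+E_3)U\psi=R^\dagger b_{ph}(1)U\psi=\sum_n\frac{n\,w_{n+1}}{u_n}\,G_n .
\]
Adding the three contributions and using Eq.~(\ref{star}), we find
\begin{equation}\label{ann}
A_{ph}U\psi=D'(0)+\sum_n\frac1{u_n}
\Big[\sum_{m>n}\Big(4-\frac nm\Big)w_m+nw_{n+1}\Big]G_n=UC_{ph}\psi .
\end{equation}
This completes the proof of Theorem~\ref{main}. \qed

\subsection{Proof of Theorem \ref{trunc}}

Mark the truncated operators by $K$, and let $U_K$ be Eq.~(\ref{U})
restricted to $n\le K$. All lengths occurring in $U_K\psi$ are at most $K$.
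The creation calculation treats each $m$ separately, so
$(A^K_x)^\dagger U_K=U_KC_x^\dagger$. The relations for $P$ and $Q$ also
remain exact. In Eq.~(\ref{ann}) only the terms containing $w_m$ with $m>K$
are lost. Therefore
\[
(U_KC_x-A_x^KU_K)\psi=\sum_{n\le K}\frac{\Delta_n}{w_n}(UC_x\psi)_n,\qquad
\Delta_n=\sum_{m>K}\Big(4-\frac nm\Big)w_m+Kw_{K+1}\delta_{nK}.
\]
By Lemma~\ref{weights}, $\Delta_n\le(4e+K)w_{K+1}\le12Kw_{K+1}$ and
$w_n\ge w_{K+1}$. Hence $\Delta_n/u_n\le12K/\sqrt{K!}$.

We now use Eq.~(\ref{size}), the bound
$\sum_{n\le K}\kappa_{N,n}\le K^{N-1}$, and $\|C_x\|\le1$. Different levels
have orthogonal images, and the coefficients in Eq.~(\ref{X}) are at most
one. So for every $\psi$ with levels at most $s$,
\begin{equation}\label{step}
\|(X^K_{ph}U_K-U_Kc_p^\dagger c_h)\psi\|
\le\frac{12\,(Ks)^s}{\sqrt{K!}}\,\|\psi\| .
\end{equation}

With its lengths fixed and its mode indices summed, each cubic term of
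Eq.~(\ref{A}) is the second quantization of an isometry from one boson to
two. On $N$ bosons its norm is therefore at most $N\sqrt{N+1}$. The absolute
values of the coefficients in $A^K_x$ add up to at most
$K+2+4K^2+\frac32K^2\le9K^2$. The operators $P$ and $Q$ have norm at most
$N$. It follows that $\|X^K_x\|\le20K^2(s+1)^{3/2}$ on states with at most
$s$ bosons.

Write $J_i=c^\dagger_{p_i}c_{h_i}$, which has norm at most one, and
$X_i=X^K_{p_ih_i}$. Then
\[
X_1\cdots X_s|0\rangle-U_KJ_1\cdots J_s\Omega
=\sum_{i=1}^sX_1\cdots X_{i-1}(X_iU_K-U_KJ_i)J_{i+1}\cdots J_s\Omega .
\]
Take the vacuum component and use
$\langle0|U_K\phi\rangle=\langle\Omega,\phi\rangle$. By Eq.~(\ref{step}), the
error at equal times is at most
\[
s\,[20K^2(s+1)^{3/2}]^{s-1}\,\frac{12(Ks)^s}{\sqrt{K!}}
\le\frac{[20K^3(s+1)^3]^s}{\sqrt{K!}} .
\]
By Eq.~(\ref{cov}), which survives the truncation, the times only multiply
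both sides of Eq.~(\ref{corr}) by the same phase.

Finally, if $K\ge21s$, the numerator is at most $K^{7s}$. In that case also
$\ln K\ge3$ and $\sqrt{K!}\ge K^{K/3}$. The error is then at most
$e^{-(K-21s)}$. \qed

\subsection{Proof of Theorem \ref{five}}

(a) Represent $z^\dagger$ by $Z$. Put $U\Omega=1$, and
$U\psi=\tau_N^\dagger D_\psi/\sqrt{N!}$ for $\psi$ of level $1\le N\le M$.
The first term of Eq.~(\ref{clock}) takes level zero to level one and
annihilates the other levels. For $1\le N<M$, Eq.~(\ref{d3}) gives
$A_x^\dagger U\psi=UC_x^\dagger\psi$. At level $M$ both sides vanish.

For the adjoint, Eq.~(\ref{d2}) and Euler's identity give, at level $N$,
\[
\Big(\partial_{ph}-\sum_{p',h'}Z_{p'h'}\partial_{ph'}\partial_{p'h}\Big)D_\psi
=\Big(1+\sum_xZ_x\partial_x\Big)\partial_{ph}D_\psi=N\,D_{C_{ph}\psi}.
\]
Since $N^{-1/2}\,N/\sqrt{N!}=1/\sqrt{(N-1)!}$, this proves
$A_xU\psi=UC_x\psi$ for $N\ge2$. Levels one and zero are immediate from the
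first term.

(b) We use two classical facts \cite{Goodman}. First, the polynomials on
$M\times M$ matrices decompose without multiplicity under
${\rm U}(M)\times{\rm U}(M)$, and the component $\Lambda^N\otimes\Lambda^N$
is spanned by the $N\times N$ minors. Second, every ${\rm U}(M)$-invariant
tensor is a linear combination of products of Kronecker deltas.

By Lemma~\ref{red}, $U$ is an isometry that intertwines the two actions of
this group. At level $N$ we have $\|D_\psi\|^2=N!\,\|\psi\|^2$. So the first
fact gives $U\psi=\theta_ND_\psi/\sqrt{N!}$ with $|\theta_N|=1$.

Let $A$ have degree $d$. By Eq.~(\ref{cov}) and the second fact, the
normal-ordered form of $A_{ph}$ is a linear combination of operators
\[
\sum_{x_1,\dots,x_r}Z_{x_1}\cdots Z_{x_r}\,
\partial_{y_0}\cdots\partial_{y_r},\qquad 2r+1\le d .
\]
Here the row indices of $y_0,\dots,y_r$ are a fixed permutation of those of
$(p,h),x_1,\dots,x_r$, and likewise for the column indices. By
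Eq.~(\ref{d2}), such an operator sends $D_\psi$ to
$\pm(N-1)\cdots(N-r)\,\partial_{ph}D_\psi$, with a sign independent of $N$.
Thus $A_{ph}D_\psi=g(N)D_{C_{ph}\psi}$, where $g$ is a polynomial of degree
at most $(d-1)/2$.

The relation $A_xU=UC_x$ now requires $|g(N)|^2=N$ for $N=1,\dots,M$. The
real polynomial $|g(y)|^2-y$ is not identically zero. It has degree at most
$\max(d-1,1)$, and it has $M\ge2$ roots. Hence $d\ge M+1$. \qed

\subsection{Proof of Corollary \ref{inter}}

This is the usual perturbation argument for thermal states \cite{BR}. By
Lemma~\ref{red}, ${\cal H}U=U(\hat L+W)$. The operator $\hat L-H_0$ commutes
with all $c_p$ and $c_p^\dagger$, and $\hat L+W=H+(\hat L-H_0)$. So
$\hat L+W$ generates the dynamics of $H$ on the Fermi fields. Since
$\hat L\Omega=0$ and $[\hat L,H_0]=0$,
\[
e^{-\beta(\hat L+W)/2}\Omega=e^{-\beta H/2}e^{\beta H_0/2}\Omega .
\]
The expectation in this vector of any operator $O$ built from the Fermi
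fields is ${\rm tr}(e^{-\beta H}O)/{\rm tr}\,e^{-\beta H_0}$. Applying the
isometry $U$ gives both statements. \qed

\end{document}
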